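\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Con}{Conjecture}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{Quest}{Question}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\n}{\mathfrak n}
\newcommand{\kb}{\bar k}
\newcommand{\PGL}{\mathrm{PGL}}

\title{An explicit optimal recursive tower that is not modular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A tower of function fields over $\F_q$ is recursive if it is obtained from $\F_q(x_0)$ by iterating one equation $f(x_n,x_{n+1})=0$. It is optimal if it attains the Drinfeld--Vl\u adu\c t bound. Elkies conjectured that every optimal recursive tower is modular. For every odd square $q$ we write down an equation whose tower is optimal, but none of whose steps is a cover of elliptic, Shimura, Drinfeld or Drinfeld--Stuhler modular type. Over $\F_9$ it is the factor of bidegree $(9,9)$ of
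$$x^9(y-1)^2(y+1)^8-y(x-1)^2(x+1)^8.$$
The obstruction lies in the monodromy groups. The tower is the quotient of a Drinfeld modular tower by a non-modular involution, so the weaker assertion that optimal recursive towers are modular up to covers of bounded degree remains open.
\end{abstract}

\section{Introduction}

Let $F$ be a function field with full constant field $k=\F_q$. We write $g(F)$ for its genus and $N(F)$ for the number of its rational places. Drinfeld and Vl\u adu\c t \cite{DV} proved that
\begin{equation}\label{DV}
N(F)\le(\sqrt q-1+o(1))\,g(F)\qquad\text{as }g(F)\to\infty .
\end{equation}
If $q$ is a square, then modular curves attain this bound, by work of Ihara \cite{Ihara} and of Tsfasman, Vl\u adu\c t and Zink \cite{TVZ}. In 1995 Garcia and Stichtenoth \cite{GS1} attained it by iterating a single explicit equation. Their construction gave rise to the following notion.

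\begin{Def}
A \emph{tower} is a chain $F_0\subset F_1\subset\cdots$ of finite separable extensions of function fields with full constant field $k$, such that $g(F_n)\to\infty$. It is \emph{optimal} if $N(F_n)/g(F_n)\to\sqrt q-1$. It is \emph{recursive}, defined by $f\in k[X,Y]$, if $F_n=k(x_0,\dots,x_n)$, where $f(x_n,x_{n+1})=0$ for all $n$ and $[F_1:F_0]=\deg_Yf$.
\end{Def}

Elkies \cite{E1,E2} observed that the modular curves $X_0(\ell^n)$, and their Shimura and Drinfeld analogues, can also be generated by iteration. He went on to identify the towers of \cite{GS1,GS2} with towers of Drinfeld modular curves.

We use the word modular in a wide sense. Let $B$ be a quaternion algebra over a global field, possibly a matrix algebra, and let $\widehat B^\times$ be its group of finite id\`eles. By a \emph{level} we mean an open subgroup of $\widehat B^\times$ that is compact modulo the centre. The elliptic, Shimura and Drinfeld modular curves come in families $X_H$ indexed by levels. So do the Drinfeld--Stuhler curves, which Papikian \cite{Pap} showed to be optimal too. An inclusion $H'\subset H$ of finite index induces a finite map $X_{H'}\to X_H$, which is the quotient by $H/H'$ when $H'$ is normal.

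\begin{Def}\label{def:mod}
A \emph{modular cover} is a separable cover of curves over $\kb$ that arises from some $X_{H'}\to X_H$ by reducing at a prime of good reduction and passing to connected components. A tower is \emph{modular} if $\kb F_{n+1}/\kb F_n$ is isomorphic to the function field extension of a modular cover for all large $n$.
\end{Def}

This allows Atkin--Lehner quotients, degeneracy maps and twists. It also allows the global field and the algebra to change with $n$.

\begin{Con}[Elkies \cite{E1}; see also \cite{LMS}]\label{con}
If $q$ is a square, then every optimal recursive tower over $\F_q$ is modular.
\end{Con}

The best known test of the conjecture is the computer search of Li, Maharaj and Stichtenoth \cite{LMS}. It produced four new optimal equations, and Elkies proved in an appendix that all four are modular.

We show that Conjecture \ref{con} fails for every odd square. From now on $r$ is a power of an odd prime $p$, and $q=r^2$. Put $h=(r+1)/2$ and
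$$
R(X)=\frac{(X^h-1)^{2r+2}}{(X-1)^{2r}}=(X-1)^2(1+X+\dots+X^{h-1})^{2r+2}.
$$
This polynomial is monic of degree $q+1$ and satisfies $X^{q+1}R(1/X)=R(X)$. Hence
\begin{equation}\label{f}
f(X,Y)=\frac{X^qR(Y)-YR(X)}{XY-1}
\end{equation}
lies in $\F_p[X,Y]$ and has degree $q$ in each variable.

\begin{Thm}\label{thm:opt}
The polynomial \eqref{f} defines an optimal recursive tower $(F_n)$ over $\F_q$.
\end{Thm}

\begin{Thm}\label{thm:non}
For no $n\ge0$ is $\kb F_{n+1}$ contained in a modular cover of $\kb F_n$.
\end{Thm}

\begin{cor}
Conjecture \ref{con} is false for every odd square $q$. Moreover, the tower $(F_n)$ does not become modular if some of its fields are omitted.
\end{cor}

The tower comes from the well known fact that the substitution $T\mapsto-T$ permutes the Drinfeld modules over $\F_r[T]$. Modulo $T$ this substitution fixes the residue field, and so it induces a geometric automorphism of the modular curves of level $(T^2-c)^n$. If $c$ is not a square, then it acts on the torsion points through a non-trivial field automorphism. That automorphism survives in the monodromy of the quotient tower.

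Theorem \ref{thm:opt} rests on a theorem of Gekeler \cite{Gek} and on a comparison of coefficients in the manner of Elkies \cite{E2}. The closest earlier computation is that of Bassa, Beelen and Nguyen \cite{BBN}, who found equations for Drinfeld modular towers whose level has degree two. Theorem \ref{thm:non} rests on Dickson's list of the finite subgroups of $\PGL_2$. In \S\,\ref{sec:rel} we say what our example leaves open, and we compute the genus of $F_n$.

\section{More on the defining equation}

Let $x_0$ be transcendental over $k$, choose $x_{n+1}$ with $f(x_n,x_{n+1})=0$, and put $F_n=k(x_0,\dots,x_n)$. We write
$$w_n=R(x_n)/x_n^q .$$
The roots of $f(x_n,Y)$ are the solutions other than $1/x_n$ of
\begin{equation}\label{rec}
R(Y)/Y=w_n .
\end{equation}
The function $R(Y)/Y$ has a simple pole at $0$ and is therefore separable. So \eqref{rec} has $q+1$ distinct solutions, all transcendental over $k$.

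\begin{Lem}\label{l:places}
Let $n\ge0$.\\
{\rm a)} The pole of $x_0$ is totally ramified in $\kb F_n$, and $x_n$ has a simple pole at the place above it. The polynomial $f(x_n,Y)$ is irreducible over the completion at this place.\\
{\rm b)} At some place of $\kb F_n$ the function $x_n-1$ has a simple zero. Over the completion at this place, $f(x_n,Y)$ has one linear factor and $r-1$ irreducible factors of degree $r+1$.
\end{Lem}

\begin{proof}
In both parts we use induction on $n$.

a) If $v(x_n)=-1$, then $v(w_n)=-1$. By its Newton polygon, $R(Y)-w_nY$ has one root of valuation $1$, which is $1/x_n$, and $q$ roots of valuation $-1/q$. So $f(x_n,Y)$ is irreducible over the completion, the place is totally ramified in $\kb F_{n+1}$, and $x_{n+1}$ has a simple pole above it.

b) If $v(x_n-1)=1$, then $w_n=t^2$ for a uniformizer $t$ of the completion. The function $R(Y)/Y$ has a double zero at $1$, and a zero of order $2r+2$ at each of the other $h-1$ roots of $Y^h-1$. These orders are prime to $p$. In a suitable local parameter $z$, equation \eqref{rec} thus reads $z=\pm t$ near $1$, and $z^{r+1}=\pm t$ near each other zero. This gives two linear factors and $2(h-1)=r-1$ irreducible factors of degree $r+1$. One linear factor belongs to $1/x_n$. The other defines a place of $\kb F_{n+1}$ at which $x_{n+1}-1$ has a simple zero.
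\end{proof}

In particular $F_n$ has full constant field $k$, each step has degree $q$, and the chain $(F_n)$ is unique up to isomorphism.

We now interpret \eqref{rec} in terms of Drinfeld modules; see \cite[Chapters 1 and 4]{Goss} for the basic facts. Let $A=\F_r[T]$, fix a non-square $c\in\F_r$, and put $\n=T^2-c$. Thus $A/\n\cong\F_q$. Let $\Omega$ be a separable closure of a rational function field over $k$, and let $\tau$ be the $r$th power map. We consider Drinfeld modules over $\Omega$ of the form
\begin{equation}\label{phi}
\phi_T=\tau^2+s\tau,\qquad s\text{ transcendental over }k .
\end{equation}
They have rank $2$, characteristic $T$ and invariant $j(\phi)=s^{r+1}$.

The torsion module $\phi[\n]$ is a plane over $A/\n$. Each of its $q+1$ lines $C$ is the kernel of a unique $P=\tau^2+a\tau+b$, and $b\ne0$. We put
$$x(C)=b^2/c .$$
There is a unique $\psi_T=\tau^2+s'\tau$ with $P\phi_T=\psi_TP$, and a unique $Q=\tau^2+a'\tau+b'$ with $QP=\phi_T^2-c$.

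\begin{Lem}\label{l:formula}
In this situation $b$ is transcendental over $k$. Moreover,
\begin{equation}\label{aj}
s'=sb^{1-r},\quad b'=-\frac cb,\quad a=\frac{sb(b^r+b)}{b^{r+1}+c},\quad
j(\phi)=\frac{(b^{r+1}+c)^{r+1}}{b(b^2-c)^r}.
\end{equation}
\end{Lem}

\begin{proof}
The coefficients of $\tau$ and $\tau^3$ in $P\phi_T=\psi_TP$ give
$$bs=s'b^r,\qquad s^q+a=a^q+s' .$$
We have $\phi_T^2-c=\tau^4+(s^q+s)\tau^3+s^{r+1}\tau^2-c$. The coefficients of $1$ and $\tau$ in $QP$ give $b'=-c/b$ and $a'=\lambda a$, where $\lambda=c/b^{r+1}$. Those of $\tau^2$ and $\tau^3$ then give
\begin{equation}\label{two}
\lambda a^{r+1}+b^q-c/b=s^{r+1},\qquad a^q+\lambda a=s^q+s .
\end{equation}
Eliminating $a^q-s^q$ from the two relations that come from $\tau^3$, we find
\begin{equation}\label{lin}
(1+\lambda)a=(1+b^{1-r})s .
\end{equation}

Suppose that $b\in\kb$. By \eqref{two}, at a pole of $s$ in $\kb(s,a)$ the function $a/s$ takes a value $\kappa$ with $\lambda\kappa^{r+1}=1$ and $\kappa^q=1$. Hence $\kappa=\lambda=1$, and \eqref{lin} yields $b^{1-r}=1$. So $b\in\F_r$ and $c=b^{r+1}=b^2$, which contradicts the choice of $c$.

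Thus $b$ is transcendental, and \eqref{lin} gives the formula for $a$. Insert it in the first equation of \eqref{two}. The result is
$$
j(\phi)\Big((b^{r+1}+c)^{r+1}-c(b^r+b)^{r+1}\Big)=\frac{b^{q+1}-c}{b}\,(b^{r+1}+c)^{r+1}.
$$
The large bracket equals
$$(b^{q+r}+c)(b^{r+1}+c)-c(b^q+b^r)(b^r+b)=(b^{q+1}-c)(b^2-c)^r,$$
and the formula for $j(\phi)$ follows.
\end{proof}

\begin{Lem}\label{l:lines}
Let $\phi$, $C$, $P$ and $\psi$ be as above, and put $x=x(C)$.\\
{\rm a)} We have $j(\phi)^2=cR(x)/x$ and $j(\psi)^2=cR(x)/x^q$. In particular $\psi$ is again of the form \eqref{phi}.\\
{\rm b)} The map $C\mapsto x(C)$ is a bijection from the lines of $\phi[\n]$ to the solutions of $cR(Y)/Y=j(\phi)^2$.\\
{\rm c)} The line $C^*=P(\phi[\n])$ of $\psi[\n]$ satisfies $x(C^*)=1/x$.
\end{Lem}

\begin{proof}
a) Since $c^{h-1}=-1$, we have $b^{r+1}+c=c(1-x^h)$. Also $b^2-c=c(x-1)$. Squaring the last formula of \eqref{aj} gives the first identity. The second follows from $j(\psi)=j(\phi)b^{1-q}$.

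b) As a function of $b$, the invariant $j(\phi)$ is odd and non-zero. So $\phi$ and $x$ determine $b$. By \eqref{aj} they then determine $a$, and hence $C$. Both sets have $q+1$ elements.

c) The line $C^*$ is the kernel of $Q$, and $b'^2/c=c/b^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:opt}}\label{sec:opt}

In this section we place $F_n$ inside a Drinfeld modular function field. For $M\in A$ prime to $T$, let $X_0(M)$ denote the reduction modulo $T$ of the usual Drinfeld modular curve. It is smooth, projective and geometrically irreducible. Away from the cusps it is the coarse moduli space of pairs $(\phi,C)$, where $\phi$ has rank $2$ and characteristic $T$, and $C\cong A/M$ is a submodule of $\phi$.

\begin{Lem}[Gekeler \cite{Gek}]\label{l:gek}
Let $M$ run through a sequence of polynomials prime to $T$ whose degrees tend to infinity. Then the genus of $X_0(M)$ tends to infinity, and
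$$\#X_0(M)(\F_{r^2})\big/g(X_0(M))\longrightarrow r-1 .$$
\end{Lem}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Take $\phi$ as in \eqref{phi}, with $\Omega$ a separable closure of $k(j)$, where $j=j(\phi)$. Choose submodules $C_0\subset C_1\subset\cdots$ of $\phi$ with $C_n\cong A/\n^{n+1}$. Let $E_n$ be the fixed field of those $\gamma\in\mathrm{Gal}(\Omega/k(j))$ for which $(\phi,C_n)^\gamma\cong(\phi,C_n)$. This is the function field of $X_0(\n^{n+1})$ over $k$, and $[E_n:k(j)]=(q+1)q^n$.

Put $\phi^{(0)}=\phi$. Define monic isogenies $P_n\colon\phi^{(n)}\to\phi^{(n+1)}$ by requiring that $P_n\cdots P_0$ have kernel $C_n$. Put $x_n=x(\ker P_n)$. By Lemma \ref{l:lines}a,
$$cR(x_{n+1})/x_{n+1}=j(\phi^{(n+1)})^2=cR(x_n)/x_n^q .$$
The kernel of $P_{n+1}P_n$ is cyclic, so it differs from $\phi^{(n)}[\n]$. By parts b) and c) of Lemma \ref{l:lines} this means that $x_{n+1}\ne1/x_n$. Hence $f(x_n,x_{n+1})=0$, and we may take these $x_n$ as generators of our fields $F_n$.

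An isomorphism between two modules of the form \eqref{phi} is a scalar $u$ with $u^{q-1}=1$. Conjugation by $u$ leaves every $P_i$ monic and does not change its constant term. So $x_0,\dots,x_n$ depend only on the isomorphism class of $(\phi,C_n)$, and therefore $F_n\subseteq E_n$. Lemmas \ref{l:places}a and \ref{l:lines}a give $[F_n:k(j^2)]=(q+1)q^n$. Thus
\begin{equation}\label{deg2}
[E_n:F_n]=2 .
\end{equation}

The remaining step is the usual one for subtowers; cf.\ \cite{GS2}. By \eqref{deg2} and the Hurwitz formula,
$$N(E_n)\le2N(F_n),\qquad g(E_n)-1\ge2(g(F_n)-1).$$
Lemma \ref{l:gek} shows that $N(F_n)\to\infty$, and so $g(F_n)\to\infty$ by Weil's bound. It also shows that $\liminf N(F_n)/g(F_n)\ge r-1$. Now apply \eqref{DV}.
\end{proof}

\section{Monodromy groups and the proof of Theorem \ref{thm:non}}

By the \emph{monodromy group} of a separable cover over $\kb$ we mean the Galois group of its normal closure. We first derive a property that all modular covers share.

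\begin{Lem}\label{l:modular}
Let $G$ be a quotient of the monodromy group of a modular cover. Suppose that $G$ has trivial centre, and let $V$ be an abelian minimal normal subgroup of $G$. Then $G/C_G(V)$ is abelian, or is dihedral, or has trivial centre.
\end{Lem}

\begin{proof}
Let the cover come from $H'\subset H$, and let $H''$ be the largest normal subgroup of $H$ contained in $H'$. Then $X_H$ is the quotient of $X_{H''}$ by the finite group $H/H''$. After reduction, the function field of a component of $X_{H''}$ is normal over that of the component of $X_H$ below it. Its automorphism group is a quotient of the stabilizer of that component in $H/H''$. Consequently $G=\Gamma/\Lambda$ for two levels $\Lambda\subseteq\Gamma$.

As $G$ has trivial centre, we may replace $\Gamma$ and $\Lambda$ by their images modulo the centre of $\widehat B^\times$. Then $\Gamma$ is a compact subgroup of a product $\prod_v\PGL_2(L_v)$, where $L_v$ is a non-archimedean local field that splits $B$, and $\Lambda$ is open in $\Gamma$. A compact subgroup of $\PGL_2(L_v)$ stabilizes a vertex or an edge of the Bruhat--Tits tree. After a ramified quadratic extension of $L_v$ and a conjugation, we may therefore assume that $\Gamma\subseteq\prod_v\PGL_2(O_v)$. Here $O_v$ is the valuation ring of $L_v$; we write $k_v$ for its residue field.

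Let $U_{v,0}=\PGL_2(O_v)\supset U_{v,1}\supset\cdots$ be the principal congruence subgroups. The group $U_{v,1}$ acts trivially by conjugation on every $U_{v,i}/U_{v,i+1}$. By compactness, finitely many congruence conditions cut out a subgroup of $\Lambda$. Imposing them one at a time, we obtain a finite normal series of $\Gamma$ that ends inside $\Lambda$. On each factor of this series, $\Gamma$ acts through its image in a single $\PGL_2(k_v)$. By the Jordan--H\"older theorem the chief factor $V$ is $\Gamma$-isomorphic to a section of one of these factors. So $G/C_G(V)$ is a quotient of a subgroup of some $\PGL_2(k_v)$.

By Dickson's theorem \cite[II.8.27]{Hup}, such a subgroup is of one of three kinds.
\begin{itemize}
\item It is cyclic or dihedral. Its quotients are abelian or dihedral.
\item It is $A_4$, $S_4$, $A_5$, or $\mathrm{PSL}_2$ or $\PGL_2$ of a finite field. Its non-abelian quotients have trivial centre.
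\item It is $W\rtimes\mu$, where $\mu$ is a group of roots of unity acting by scalars on a vector space $W$. A normal subgroup contains $W$ or is contained in $W$, so every quotient is again of this kind. Such a group is abelian if $W$ or $\mu$ is trivial, and has trivial centre otherwise.\qedhere
\end{itemize}
\end{proof}

Fix $n\ge0$, and let $G$ be the monodromy group of $\kb F_{n+1}/\kb F_n$. It permutes the $q$ roots of $f(x_n,Y)$. We keep the notation of \S\,\ref{sec:opt} and put $\psi=\phi^{(n+1)}$, so that $j(\psi)^2=cw_n$. For $\gamma\in\mathrm{Gal}(\Omega/\kb F_n)$ we define $\varepsilon(\gamma)=\pm1$ by $\gamma(j(\psi))=\varepsilon(\gamma)j(\psi)$.

\begin{Lem}\label{l:semi}
The roots of $f(x_n,Y)$ can be labelled by the elements $\xi\in\F_q$ in such a way that every $\gamma$ acts by a map of the form
$$
\xi\mapsto\alpha\xi+\beta\ \text{ if }\varepsilon(\gamma)=1,\qquad
\xi\mapsto\alpha\xi^r+\beta\ \text{ if }\varepsilon(\gamma)=-1 .
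$$
\end{Lem}

\begin{proof}
Write $\psi_T=\tau^2+s\tau$ and $\varepsilon=\varepsilon(\gamma)$. Choose $u\in\Omega$ with $u^{r-1}=\varepsilon s/\gamma(s)$. Raising to the even power $r+1$ gives $u^{q-1}=\varepsilon$. Hence
$$u^{-1}\psi_T^\gamma u=u^{q-1}\tau^2+\gamma(s)u^{r-1}\tau=\varepsilon\psi_T .$$
So the $\F_r$-linear map $\theta(z)=u^{-1}\gamma(z)$ satisfies $\theta\psi_T=\varepsilon\psi_T\theta$. It follows that $\theta$ permutes $\psi[\n]$. It is linear over $A/\n$ if $\varepsilon=1$. If $\varepsilon=-1$, it is semilinear for $T\mapsto-T$, which is the $r$th power map of $A/\n$.

Let $C$ be a line of $\psi[\n]$, and let it be the kernel of $P=\tau^2+a\tau+b$. Then $\theta(C)$ is the kernel of the monic polynomial $u^{-q}P^\gamma u$, whose constant term is $\varepsilon\gamma(b)$. Therefore
$$x(\theta(C))=\gamma(x(C)).$$
By Lemma \ref{l:lines}b, then, $\gamma$ permutes the solutions of \eqref{rec} in the way that $\theta$ permutes the points of a projective line over $\F_q$. The solution $1/x_n$ is fixed by every $\gamma$. We choose the coordinate $\xi$ so that it corresponds to $\xi=\infty$.
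\end{proof}

Let $V$ be the group of translations of $\F_q$, and let $G_0$ be the stabilizer of $0$ in $G$. The maps of Lemma \ref{l:semi} form a group of order $2q(q-1)$, whose only Sylow $p$-subgroup is $V$. Every transitive subgroup thus contains $V$. In particular $G=V\rtimes G_0$, the order of $G_0$ is prime to $p$, and $C_G(V)=V$.

\begin{Lem}\label{l:elements}
The group $G_0$ contains\\
{\rm a)} a map $\rho\colon\xi\mapsto\omega\xi$ of order $r+1$;\\
{\rm b)} a map $\sigma\colon\xi\mapsto\alpha\xi^r$ of order $2r-2$.
\end{Lem}

\begin{proof}
a) At the place of Lemma \ref{l:places}b the inertia group is cyclic of order $r+1$. It fixes $j(\psi)$, because $w_n$ has valuation $2$ there. So it is generated by a map $\xi\mapsto\omega\xi+\beta$, with $\omega$ of order $r+1$. Now use that $V\subseteq G$.

b) Let $K$ be the completion at the place of Lemma \ref{l:places}a. Let $L$ be the splitting field of $f(x_n,Y)$ over $K$, and put $I=\mathrm{Gal}(L/K)\subseteq G$. As $I$ is transitive, we have $I=V\rtimes D$ with $D=I\cap G_0$. The order $e$ of $D$ is prime to $p$, and the residue field is algebraically closed, so $D$ is cyclic. Since $w_n$ has odd valuation, $j(\psi)\notin K$. Hence a generator $\sigma$ of $D$ has the form $\xi\mapsto\alpha\xi^r$. Its square is multiplication by $\alpha^{r+1}\in\F_r^\times$, and so $e\le2r-2$.

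For the reverse inequality, let $z_1,\dots,z_q$ be the reciprocals of the roots of $f(x_n,Y)$. Then
\begin{equation}\label{z}
R(Z)-w_nZ^q=(Z-x_n)\prod_{i=1}^q(Z-z_i).
\end{equation}
Normalize the valuation by $v(z_i)=1$. Then $v(x_n)=-q$ and $v(L^\times)=e^{-1}\mathbb Z$. The derivative of the left side of \eqref{z} is
$$R'(Z)=Z^{h-1}(Z^h-1)^{2r+1}/(Z-1)^{2r}.$$
Evaluating at $z_1$, we find that
$$\sum_{i=2}^qv(z_1-z_i)=q+h-1 .$$
The quotient $(z_i/z_1)^q=R(z_i)/R(z_1)$ has residue $1$, and hence so does $z_i/z_1$. Every term of the sum is therefore at least $1+1/e$. This gives $(q-1)/e\le h$, that is, $e\ge2r-2$.
\end{proof}

Since equality holds, the proof also shows that
\begin{equation}\label{dist}
v(z_i-z_l)=\Big(1+\frac1{2r-2}\Big)v(z_i)\qquad(i\ne l).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Suppose that $\kb F_{n+1}$ lies in a modular cover of $\kb F_n$. Then $G$ is a quotient of the monodromy group of that cover.

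A proper subfield of $\F_q$ has at most $r$ elements, so $\F_p(\omega)=\F_q$. Hence $V$ is a minimal normal subgroup of $G$. The centre of $G$ lies in $C_G(V)=V$ and is fixed by $\rho^h=-1$, so it is trivial. Lemma \ref{l:modular} thus applies to $G/C_G(V)\cong G_0$.

The group $G_0$ has non-trivial centre, as it contains $-1$. The elements $\rho$ and $\sigma$ both have order at least $4$, and $\sigma\rho\sigma^{-1}=\rho^r=\rho^{-1}$, so they do not commute. In an abelian or dihedral group, any two elements of order greater than $2$ commute. Thus $G_0$ is of none of the three types permitted by Lemma \ref{l:modular}, which is a contradiction.
\end{proof}

\section{Some related issues}\label{sec:rel}

\subsection{What is left of the conjecture}

By \eqref{deg2}, our tower is the quotient of the modular tower $(E_n)$ by an involution. Theorem \ref{thm:non} shows that this quotient is not obtained by enlarging the levels, nor from any other global field or algebra. If one chose to call every quotient of a modular tower modular, then $(F_n)$ would not be a counterexample. We have no result on the following weaker form of Conjecture \ref{con}.

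\begin{Quest}
Let $(F'_n)$ be an optimal recursive tower. Must there be a modular tower $(E'_n)$ and a tower $(L_n)$ that contains both, such that the degrees $[L_n:F'_n]$ and $[L_n:E'_n]$ are bounded?
\end{Quest}

Our construction also says nothing in characteristic $2$, where $T\mapsto-T$ is the identity.

\begin{Quest}
Is there a non-modular optimal tower over a field of even square order that is defined by one equation $f(x_n,x_{n+1})=0$?
\end{Quest}

\subsection{The genus of $F_n$}

\begin{Prop}\label{p:genus}
Exactly two places of $\kb F_n$ ramify in $\kb E_n$. Hence $g(F_n)=g(E_n)/2$.
\end{Prop}

\begin{proof}
The polynomial $R$ is a square. By \eqref{rec}, the elements $x_0,\dots,x_n$ therefore agree modulo squares in $F_n$, and by Lemma \ref{l:places}a they are not squares in $\kb F_n$. By Lemma \ref{l:lines}a we have $\kb E_n=\kb F_n(\sqrt{x_0})$. So a place $v$ ramifies if and only if all $v(x_i)$ are odd.

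Let $v$ be such a place. If $v(x_i)<0$, then $v(x_{i+1})<0$ by the Newton polygon of \eqref{rec}. Suppose that $v(x_i)>0>v(x_{i+1})$. Then $w_i$ has a pole, and $x_i$ and $1/x_{i+1}$ are distinct roots of $R(Z)-w_iZ^q$ of positive valuation. Formula \eqref{dist} is a statement about this polynomial over $\kb((1/w_i))$, so it applies. It shows that $2r-2$ divides $v(x_i)$, which is impossible.

Thus the $v(x_i)$ are all negative or all positive. By Lemma \ref{l:places}a there is exactly one place of the first kind, and it ramifies. The automorphism $x_i\mapsto1/x_{n-i}$ of $F_n$ interchanges the two kinds. The Hurwitz formula completes the proof.
\end{proof}

\section{The tower over $\F_9$}

For $r=3$ the recursion is
$$\frac{(y-1)^2(y+1)^8}{y}=\frac{(x-1)^2(x+1)^8}{x^9},\qquad xy\ne1 .$$
Here the elements $\rho$ and $\sigma$ of Lemma \ref{l:elements} generate a quaternion group of order $8$.

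Put $d_n=10\cdot9^n$. By Gekeler's formulas \cite{Gek},
$$g(E_n)=1+\frac{d_n-4\,(9^{\lfloor n/2\rfloor}+9^{\lceil n/2\rceil})-10}{8},$$
and $E_n$ has $2+(d_n-2)/4$ supersingular places, all of them rational. Together with Proposition \ref{p:genus} and the bound $N(F_n)\ge N(E_n)/2$, this gives Table 1. The ratio $N(F_n)/g(F_n)$ tends to $\sqrt9-1=2$.

\medskip
\begin{center}
{\bf Table 1:} The first fields of the tower over $\F_9$\\[6pt]
\begin{tabular}{|c|r|r|r|c|}
\hline
$n$ & $[F_n:F_0]$ & $g(F_n)$ & $N(F_n)\ge$ & $N(F_n)/g(F_n)\ge$\\
\hline
1 & 9 & 3 & 12 & 4.000\\
2 & 81 & 46 & 102 & 2.217\\
3 & 729 & 433 & 912 & 2.106\\
4 & 6561 & 4060 & 8202 & 2.020\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{BBN} A. Bassa, P. Beelen and N. Nguyen, Good towers of function fields, in: \emph{Algebraic Curves and Finite Fields}, De Gruyter, 2014, 23--40.

\bibitem{DV} V. G. Drinfeld and S. G. Vl\u adu\c t, The number of points of an algebraic curve, \emph{Funct. Anal. Appl.} {\bf 17} (1983), 53--54.

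\bibitem{E1} N. D. Elkies, Explicit modular towers, in: \emph{Proc. 35th Allerton Conference on Communication, Control and Computing} (1997), 23--32.

\bibitem{E2} N. D. Elkies, Explicit towers of Drinfeld modular curves, in: \emph{European Congress of Mathematics, Vol. II}, Progr. Math. {\bf 202}, Birkh\"auser, 2001, 189--198.

\bibitem{GS1} A. Garcia and H. Stichtenoth, A tower of Artin--Schreier extensions of function fields attaining the Drinfeld--Vl\u adu\c t bound, \emph{Invent. Math.} {\bf 121} (1995), 211--222.

\bibitem{GS2} A. Garcia and H. Stichtenoth, On the asymptotic behaviour of some towers of function fields over finite fields, \emph{J. Number Theory} {\bf 61} (1996), 248--273.

\bibitem{Gek} E.-U. Gekeler, Asymptotically optimal towers of curves over finite fields, in: \emph{Algebra, Arithmetic and Geometry with Applications}, Springer, 2004, 325--336.

\bibitem{Goss} D. Goss, \emph{Basic Structures of Function Field Arithmetic}, Springer, 1996.

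\bibitem{Hup} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Ihara} Y. Ihara, Some remarks on the number of rational points of algebraic curves over finite fields, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} {\bf 28} (1981), 721--724.

\bibitem{LMS} W.-C. W. Li, H. Maharaj and H. Stichtenoth, New optimal tame towers of function fields over small finite fields, with an appendix by N. D. Elkies, in: \emph{Algorithmic Number Theory (ANTS V)}, Lecture Notes in Comput. Sci. {\bf 2369}, Springer, 2002, 372--389.

\bibitem{Pap} M. Papikian, Modular curves of $\mathcal D$-elliptic sheaves are asymptotically optimal, \emph{Math. Res. Lett.} {\bf 15} (2008), 525--536.

\bibitem{TVZ} M. A. Tsfasman, S. G. Vl\u adu\c t and Th. Zink, Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound, \emph{Math. Nachr.} {\bf 109} (1982), 21--28.

\end{thebibliography}
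\end{document}
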